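\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\Fix}{\operatorname{Fix}}
\newcommand{\dd}{\mathrm{d}}

\begin{document}

\title{Almost complete and equable heteroclinic attractors in optimal dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that every transitive directed graph without loops can be realized as an almost complete, equable heteroclinic network of an equivariant vector field on $\R^5$, where nodes are group orbits of equilibria. The closure of the network is clean, is asymptotically stable and attracts almost every initial condition, and these properties persist under equivariant perturbations. No compact symmetry group achieves this for all graphs in fewer than five dimensions. For abelian groups, or if each node has to be a single equilibrium, the least dimension that serves all graphs on $n\geq 3$ vertices is $2n+1$. This settles a conjecture of Ashwin, Castro and Lohse: it is false in the conjectured dimension $n$, and true in a stronger form once the dimension is corrected. For the graphs covered by their theorem we obtain a clean, asymptotically stable network in the original dimension $n$.
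\end{abstract}

\section{Introduction}

A heteroclinic network consists of saddle equilibria and trajectories that join them. Solutions near an attracting network spend long periods close to one saddle before moving on to another, so these networks are used to model sequential switching in fluids, ecosystems and neural systems. Symmetry can make them robust by forcing subspaces to be flow-invariant: see Krupa \cite{Kru97}.

The possible transitions form a directed graph (digraph), and one may ask for a differential equation that produces a prescribed digraph. Ashwin and Postlethwaite \cite{AP13,AP16} and Field \cite{Fie15,Fie17} give several such constructions. However, trajectories may leave a node along parts of its unstable manifold that do not belong to the network. An asymptotically stable compact network has to be \emph{clean}, that is, it has to contain the unstable manifolds of all its nodes \cite{Fie17}.

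Ashwin, Castro and Lohse \cite{ACL} introduced two properties that remain attainable when the graph branches. A network is \emph{almost complete} if it contains almost all of each unstable manifold, and \emph{equable} if all sets of connections that leave a given node have the same dimension. Their main result \cite[Theorem 3.1]{ACL} concerns transitive digraphs on $n$ vertices with no 1-cycles, 2-cycles or $\Delta$-cliques. It realizes each of them robustly, for a $\Z_2^n$-equivariant vector field on $\R^n$, as an almost complete, equable subnetwork of a closed network. They conjecture that 2-cycles and $\Delta$-cliques can be allowed \cite[Conjecture 6.1]{ACL}. They also ask for an explicit construction in which the larger network is clean.

There has been progress in several directions since. Podvigina, Castro and Labouriau \cite{PCL} give conditions for asymptotic stability of a class of clean networks. Castro and Lohse obtain complete networks by adding edges to graphs made of two cycles \cite{CL25}, and realize one infinite family of graphs in $\R^6$ \cite{CL23}. The closest result to ours is due to Garrido-da-Silva and Soares \cite{GS}. They work with coupled cell systems instead of symmetric ones, and give an almost complete realization of any network with $n$ nodes using $2n+1$ cells. To our knowledge, no earlier construction gives a clean or asymptotically stable network for every graph, or a dimension independent of the graph.

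We consider a system
\begin{equation}\label{eq:ode}
\dot z=f(z),\qquad z\in\R^d,
\end{equation}
where $f$ is smooth and equivariant under a compact group $\Gamma\subset O(d)$. For every transitive digraph $G$ on $n$ vertices without 1-cycles, we construct robust, almost complete and equable realizations whose closure is clean, is asymptotically stable and attracts almost every point. We do so in three settings, and in each we prove a matching obstruction.
\begin{itemize}
\item One fixed group of order $32$ acting on $\R^5$ serves for all $G$. If all out-degrees of $G$ are at least two, then no group allows $d<5$.
\item If $\Gamma$ acts by sign changes, then $d=\chi_2(G)+1\leq 2n+1$ suffices, where $\chi_2$ is the 2-fold chromatic number, and each vertex can be a single equilibrium. For the complete digraph on $n\geq3$ vertices, no abelian group allows $d<2n+1$. In particular the conjecture of \cite{ACL} is false as stated.
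\item Under the hypotheses of \cite{ACL} we can keep $\Gamma=\Z_2^n$ and $d=n$, with one node on each coordinate axis. These hypotheses are also necessary for such a realization.
\end{itemize}

Section~\ref{sec:networks} fixes the terminology and gives a criterion for a realization to be robust and attracting. The constructions are in Section~\ref{sec:realization} (Theorem~\ref{thm:main}) and the obstructions in Section~\ref{sec:lower} (Theorem~\ref{thm:lower}). Section~\ref{sec:examples} contains examples, and Section~\ref{sec:discussion} describes what remains open.

\section{Heteroclinic networks and realizations of graphs}\label{sec:networks}

Throughout, $G$ is a digraph on $n\geq 2$ vertices that has no 1-cycles and is \emph{transitive}, meaning that there is a directed path from any vertex to any other. A \emph{$\Delta$-clique} consists of three edges $[u\to v]$, $[v\to w]$ and $[u\to w]$. A \emph{2-fold colouring} with $m$ colours assigns to each vertex a two-element subset of $\{1,\ldots,m\}$, so that vertices joined by an edge receive disjoint sets \cite{Sta76}. The least possible $m$ is denoted $\chi_2(G)$. It is at most twice the chromatic number, and so at most $2n$.

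We write $\varphi_t$ for the flow of (\ref{eq:ode}), $\Gamma_z$ for the isotropy group of $z$, and $\Fix(H)$ for the flow-invariant subspace fixed by $H\subset\Gamma$. A hyperbolic equilibrium $\xi$ has invariant manifolds $W^u(\xi)$, $W^s(\xi)$ with tangent spaces $E^u(\xi)$, $E^s(\xi)$. A \emph{connection} from $\xi$ to $\eta$ is a non-constant trajectory in $W^u(\xi)\cap W^s(\eta)$. A \emph{chain} is a finite sequence of connections, each starting where the previous one ends.

We say that $g$ is \emph{close} to $f$ if $g$ is a smooth equivariant vector field and $g-f$ is sufficiently small in the uniform $C^1$ norm. Objects belonging to $g$ carry the index $g$. For instance, $\xi_g$ is the continuation of $\xi$, and it has the same isotropy as $\xi$.

As in \cite[Section 4]{ACL}, we identify symmetric copies. Thus a \emph{node} is the group orbit $\Gamma\xi$ of a hyperbolic equilibrium; it is a finite set. Consider a $\Gamma$-invariant set $\Sigma$ made of finitely many nodes $\Gamma\xi_v$ and some connections between different nodes. For $v\neq w$ let
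$$
C_{vw}(\Sigma)=W^u(\Gamma\xi_v)\cap W^s(\Gamma\xi_w)\cap\Sigma .
$$
The graph of $\Sigma$ has an edge $[v\to w]$ whenever $C_{vw}(\Sigma)\neq\emptyset$. We call $\Sigma$ a \emph{heteroclinic network} if this graph is transitive.

\begin{definition}[\cite{ACL,Fie17}]
A node $\Gamma\xi_v$ of a network $\Sigma$ is
\begin{itemize}
\item \emph{complete} if $W^u(\xi_v)\subset\Sigma$;
\item \emph{almost complete} if $W^u(\xi_v)\setminus\Sigma$ has measure zero in $W^u(\xi_v)$;
\item \emph{equable} if the non-empty sets $C_{vw}(\Sigma)$ are countable unions of manifolds of one dimension, independent of $w$.
\end{itemize}
The network has one of these properties if all its nodes do. It is \emph{clean} if it is compact and complete.
\end{definition}

At an almost complete and equable node the common dimension has to be $\dim W^u(\xi_v)$. Hence every $C_{vw}(\Sigma)$ is open in $W^u(\Gamma\xi_v)$.

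\begin{definition}
An \emph{ACE realization} of $G$ is an almost complete, equable network $\Sigma$ whose graph is $G$. It is \emph{attracting} if it contains all connections between its nodes, and its closure $\overline\Sigma$ is a clean network that is asymptotically stable and attracts Lebesgue almost every point of $\R^d$. An (attracting) ACE realization is \emph{robust} if every $g$ close to $f$ has an (attracting) ACE realization of $G$ on the continued nodes.
\end{definition}

\subsection{Two lemmas on attracting sets}

The first lemma deals with connections that form no cycle. Statements of this kind are familiar from Morse--Smale theory; for a version of (i) see also \cite[Lemma A.1]{BH}. We need uniformity under perturbation, so we include a proof. Symmetry plays no role here.

\begin{lemma}\label{lem:acyclic}
Let $Z$ be a finite set of hyperbolic equilibria of $f$, and suppose that every trajectory in $A=\bigcup_{p\in Z}W^u(p)$ converges to a point of $Z$. Write $p\succ q$ if a chain leads from $p$ to $q$, and suppose that $p\succ p$ never holds. Let $\Omega$ be an open set containing $A$.
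\begin{itemize}
\item[(i)] $A$ is compact and asymptotically stable.
\item[(ii)] Each $p\in Z$ has an open neighbourhood $U_p$ with the following property for $g$ close to $f$. Every forward $g$-trajectory starting in $U_p$ stays in $\Omega$, and it either lies in the local stable manifold of $p_g$ or converges to some $q_g$ with $p\succ q$.
\item[(iii)] For $g$ close to $f$, every non-constant trajectory in $W^u_g(p_g)$ converges to some $q_g$ with $p\succ q$. The set $A_g=\bigcup_p W^u_g(p_g)$ lies in $\Omega$ and attracts a neighbourhood of $A$ that does not depend on $g$.
\end{itemize}
\end{lemma}

\begin{proof}
We prove (ii) by induction along the order $\succ$. Take a closed ball $B\subset\Omega$ about $p$ so small that, for $g$ close to $f$, a forward (backward) $g$-trajectory that stays in $B$ lies in the local stable (unstable) manifold of $p_g$. Let $K$ be the compact set of points of $\partial B$ whose backward $f$-trajectory stays in $B$. A trajectory starting in $K$ stays in $A$ and enters some $U_q$ with $p\succ q$. By compactness and continuous dependence, $K$ has a neighbourhood $K'$ from which all $g$-trajectories enter such a $U_q$ without leaving $\Omega$.

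Suppose that $g_k\to f$ and $z_k\to p$, and that the $g_k$-trajectory of $z_k$ first meets $\partial B$ at $z_k'$. The transit times tend to infinity, so all limit points of $(z_k')$ lie in $K$. Hence, if $U_p$ is small and $g$ is close to $f$, a $g$-trajectory from $U_p$ either stays in $B$ or reaches $K'$ before leaving $B$. This proves (ii).

For (i) we use induction on the size of $Z$. Let $p$ be maximal, and let $A'$ be the union of the other unstable manifolds. Then $A'$ is compact and asymptotically stable, so it attracts the compact set $K$ uniformly. Now $A$ is the union of $A'$, the forward trajectories from $K$, and the compact set of points whose backward trajectory stays in $B$. So $A$ is compact.

Every point of $A$ enters some $U_q$ without leaving $\Omega$. The same therefore holds on a neighbourhood of $A$, for all $g$ close to $f$. By (ii), this gives the last claim of (iii). Taking $g=f$ and $\Omega$ arbitrary, it also gives asymptotic stability. The rest of (iii) follows by applying (ii) to the points of a small local unstable manifold of $p_g$.
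\end{proof}

The second lemma removes all competing attractors.

\begin{lemma}\label{lem:global}
Let $\Gamma$ be finite, $d\geq2$, and let $A$ be a non-empty, compact, $\Gamma$-invariant, asymptotically stable set. After an equivariant change of $f$ outside a neighbourhood of $A$, we have $f(z)=-z$ for large $|z|$, and the basin of $A$ contains a compact set $K$ such that, for every $g$ close to $f$, almost every $g$-trajectory enters $K$.
\end{lemma}

\begin{proof}
We may assume that $f$ has compact support. By Wilson's converse Lyapunov theorem \cite{Wil69}, there is a smooth proper function $V\geq0$ on the basin of $A$ that vanishes exactly on $A$ and satisfies $\dot V<0$ elsewhere. Averaging makes $V$ invariant. Let $U=\{V\leq1\}$, choose $R$ with $U\subset\{|z|<R\}$, and put $W=\{|z|\leq R\}\setminus\operatorname{int}U$. Solve
$$
\Delta h=-\epsilon\ \text{ in }W,\qquad h=0\ \text{ on }\partial U,\qquad h=1\ \text{ on }\{|z|=R\},
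$$
where $\epsilon>0$. The solution is smooth up to the boundary \cite{GT}, and invariant by uniqueness. By the maximum principle and Hopf's boundary point lemma \cite[Chapter 3]{GT}, the field $Y=-\nabla h$ points strictly into $U$ along $\partial U$. For $\epsilon=0$, and hence for small $\epsilon>0$, the same lemma shows that $Y$ points strictly into the ball along $|z|=R$. Moreover $\operatorname{div}Y=\epsilon$.

Choose $\delta>0$ so small that $Y$ strictly decreases $V$ on the collar $1\leq V\leq1+\delta$, strictly decreases $|z|$ on the collar $R-\delta\leq|z|\leq R$, and the collars are disjoint. Define the new field to be $f$ on $U$, $Y$ between the collars and $-z$ for $|z|\geq R$, with invariant convex interpolation on the collars. Then $K=\{V\leq1+\delta\}$ lies in the basin of $A$.

Let $g$ be close to the new field. Every $g$-trajectory eventually stays in $\{|z|\leq R-\delta\}$, and $\operatorname{div}g\geq\epsilon/2$ on $W'=\{|z|\leq R-\delta\}\setminus\operatorname{int}K$. Let $Q$ be the compact set of points whose forward trajectory stays in $W'$. Then $\varphi^g_t(Q)\subset Q$, while $\operatorname{vol}\varphi^g_t(Q)\geq e^{\epsilon t/2}\operatorname{vol}Q$, so $Q$ has measure zero. The points that never enter $K$ lie in the countable union of the preimages of $Q$ under $\varphi^g_k$, $k=0,1,2,\ldots$
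\end{proof}

\subsection{A criterion for attracting realizations}

Write $z=(x,y)\in\R^{d-m}\times\R^m$, and let $\Gamma$ be a finite group that contains the sign change of each $y_k$. Equivariance gives
$$
\dot y_k=y_kF_k(z)
$$
with smooth $F_k$. For $S\subset\{1,\ldots,m\}$, the subspace $P_S=\{z: y_k=0\text{ for }k\notin S\}$ is a fixed-point subspace.

Let $N$ and $N'$ be disjoint, finite, $\Gamma$-invariant sets of hyperbolic equilibria. Suppose that the orbits $\Gamma\xi_v$ in $N$ are labelled by the vertices of $G$. We call the points of $N'$ \emph{separating}, and put
$$
Z=N\cup N',\qquad A=\bigcup_{p\in Z}W^u(p).
$$
Suppose that each $\xi\in N$ comes with a set $S_\xi$ such that $W^u(\xi)\subset P_\xi:=P_{S_\xi}$. We consider the following conditions.
\begin{itemize}
\item[(H1)] Every trajectory in $A$ converges to a point of $Z$. No $P_\xi$ contains a chain that starts and ends in the same group orbit in $Z$.
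\item[(H2)] Let $\xi\in\Gamma\xi_v$. Each point of $N$ reached from $\xi$ by a chain in $P_\xi$ is a sink in $P_\xi$, and lies in $\Gamma\xi_w$ for some edge $[v\to w]$. For every edge $[v\to w]$ there is a connection from $\xi$ to $\Gamma\xi_w$.
\item[(H3)] Each $\zeta\in N'$ has a connection to a point of $N$. Moreover, there is $\xi\in N$ such that $W^u(\zeta)\subset P_\xi$, and $W^u(\xi)$ meets $W^s(\zeta)\cap P_\xi$ at some point transversely within $P_\xi$.
\item[(H4)] If $g$ is close to $f$ near $A$, then $W^s_g(\zeta_g)$ meets $W^u_g(\xi_g)$ in a set of measure zero in $W^u_g(\xi_g)$, for all $\xi\in N$ and $\zeta\in N'$.
\item[(H5)] If $T\subset\{1,\ldots,m\}$ is contained in no $S_\xi$, then $\sum_{k\in T}F_k(p)<0$ for all $p\in Z$.
\end{itemize}
We use (H5) through the method of average Lyapunov functions, applied to heteroclinic networks by Hofbauer \cite{Hof94}.

\begin{proposition}\label{prop:criterion}
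Suppose that (H1)--(H5) hold. After an equivariant change of $f$ outside a neighbourhood of $A$, the set $N$ and the connections between its points form a robust attracting ACE realization of $G$ with closure $A$.
\end{proposition}

\begin{proof}
Let $g$ be close to $f$ and put $A_g=\bigcup_{p\in Z}W^u_g(p_g)$. The first three steps use $f$ and $g$ only near $A$.

\paragraph{Step 1 -- stability within the invariant subspaces:}
Let $X=\bigcup_{\xi\in N}P_\xi$. Each $W^u(p)$ lies in some $P_\xi$. Then $W^u_g(p_g)$ lies in the same $P_\xi$, since the unstable dimensions in $P_\xi$ and in $\R^d$ are both unchanged. So $A_g\subset X$.

By (H1), Lemma~\ref{lem:acyclic} applies in each $P_\xi$ to the set $Z\cap P_\xi$. By part (iii) of that lemma, it applies to $g$ as well. Hence $A_g$ is compact, all its trajectories converge to points of $Z_g$, and it is asymptotically stable within $X$. Let $A^\rho$ denote the closed $\rho$-neighbourhood of $A$. By (iii) there is $\rho_0>0$, independent of $g$, such that $A_g$ attracts $X\cap A^{\rho_0}$.

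\paragraph{Step 2 -- stability in $\R^d$:}
Let $T$ range over the sets in (H5), and define
$$
\Psi_T=\prod_{k\in T}|y_k|,\qquad \Psi=\max_T\Psi_T,\qquad F_T=\sum_{k\in T}F_k .
$$
Then $\Psi$ vanishes exactly on $X$, and
$$
\Psi_T(\varphi_tz)=\Psi_T(z)\exp\int_0^tF_T(\varphi_sz)\,\dd s .
$$
For $z\in A$ the integral tends to $-\infty$, by (H1) and (H5). By compactness there is $t_0$ such that, for each $z\in A$, the integral is below $-1$ at some time in $[1,t_0]$. Concatenating such intervals along a trajectory in $A$ bounds the integral by $-\lfloor t/t_0\rfloor+t_0\max_A|F_T|$. So there is one time $t_1$ at which it is below $-1$ for all $z\in A$ and all $T$. The functions $F_k$ depend continuously, in the $C^0$ norm, on the vector field in the $C^1$ norm. After decreasing $\rho_0$ we therefore have
\begin{equation}\label{eq:psi}
\Psi(\varphi^g_{t_1}z)\leq\tfrac12\Psi(z)\qquad\text{for all }z\in A^{\rho_0}.
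\end{equation}

Let $\rho\leq\rho_0$. By Step 1 there are $\rho'<\rho$ and an integer $\ell\geq1$ such that $f$-trajectories from $X\cap A^{\rho'}$ stay in $A^{\rho/2}$ and lie in $A^{\rho'/2}$ at time $\ell t_1$. For small $\beta>0$, the neighbourhood
$$
D=\{z\in A^{\rho'}:\Psi(z)\leq\beta\}
$$
of $A$ is close to $X\cap A^{\rho'}$. So, for $g$ close enough to $f$, the $g$-trajectories from $D$ stay in $A^\rho$ up to time $\ell t_1$, when they lie in $A^{\rho'}$. By (\ref{eq:psi}) they are then back in $D$. Hence they stay in $A^\rho$ for all time, and $\Psi$ tends to zero along them.

Taking $g=f$ and $\rho$ arbitrary shows that $A$ is Lyapunov stable. The same argument applies to $g$ in place of $f$, because Step 1 and (H5) hold for $g$. So $A_g$ is Lyapunov stable. Now take $\rho=\rho_0$. The $\omega$-limit set under $g$ of a point of $D$ is a compact invariant subset of $X\cap A^{\rho_0}$. It is attracted uniformly to $A_g$, and so it lies in $A_g$. Thus $A_g$ is asymptotically stable and attracts a neighbourhood $D$ of $A$ that does not depend on $g$.

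\paragraph{Step 3 -- the structure of $A_g$:}
Let $\xi\in\Gamma\xi_v$. By (H2) and Lemma~\ref{lem:acyclic}(iii), a connection from $\xi_g$ ends either in $N'_g$ or at a sink of $P_\xi$ that belongs to an out-neighbour of $v$. The connections to each such sink form an open subset of $W^u_g(\xi_g)$. Together they have full measure, by (H4). They exist for every edge $[v\to w]$, because connections to sinks persist. Hence the union $\Sigma_g$ of $N_g$ and all connections between its points is an ACE realization of $G$.

Both connections in (H3) persist: one is transverse in $P_\xi$, and the other ends at a sink of $P_\xi$ by (H2). So the graph of $A_g$ is transitive. By (H1) and Lemma~\ref{lem:acyclic}(iii), no connection joins a node to itself. Therefore $A_g$ is a clean network.

By the $\lambda$-lemma \cite{PdM}, if a submanifold meets the stable manifold of a hyperbolic equilibrium transversely, then its forward images accumulate on the whole unstable manifold. Applied in $P_\xi$ to the situation of (H3), this gives $W^u_g(\zeta_g)\subset\overline{W^u_g(\xi_g)}$. Since $\Sigma_g$ is dense in each $W^u_g(\xi_g)$, we get $\overline{\Sigma_g}=A_g$.

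\paragraph{Step 4 -- almost all points are attracted:}
Change $f$ as in Lemma~\ref{lem:global}. This does not affect (H1)--(H5). Every point of the compact set $K$ enters the interior of $D$ under the flow of $f$, and hence also under the flow of any $g$ close to $f$. So $A_g$ attracts $K$, and with it almost every point.
\end{proof}

\section{Realization as attracting, almost complete and equable networks}\label{sec:realization}

Unless stated otherwise, $\Z_2^d$ acts on $\R^d$ by changing the signs of the coordinates. On $\R^5$ we also use the group $\Gamma_5$ of order $32$ generated by the sign changes of $y_1,\ldots,y_4$ and by
$$
\tau(x,y_1,y_2,y_3,y_4)=(-x,y_3,y_4,y_1,y_2).
$$

\begin{theorem}\label{thm:main}
Let $G$ be a transitive digraph on $n\geq2$ vertices with no 1-cycles. Then $G$ has a robust attracting ACE realization in each of the following settings.
\begin{itemize}
\item[(a)] In $\R^5$, with symmetry group $\Gamma_5$.
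\item[(b)] In $\R^{m+1}$ for any $m\geq\chi_2(G)$, and in particular in $\R^{2n+1}$. The group can be taken to be $\Z_2^{m+1}$. It can also be taken to be $\Z_2^m$ acting on the last $m$ coordinates, and then every vertex corresponds to a single equilibrium.
\item[(c)] In $\R^n$, with symmetry group $\Z_2^n$ and one node on each coordinate axis, provided that $G$ has no 2-cycles or $\Delta$-cliques.
\end{itemize}
\end{theorem}

In (a) and (b) the vertices are placed on an invariant line, as in the cylinder method of \cite{AP13} and in \cite{Fie15}. Two-dimensional unstable manifolds inside three-dimensional invariant subspaces are used in \cite{GS}, and several connections share an invariant plane in \cite{CL23,GS}. Here arbitrarily many unstable manifolds share one three-dimensional subspace, because each edge has its own range of angles around the line. In (a) the symmetry $\tau$ exchanges incoming and outgoing directions, much as the cyclic symmetry does in the Guckenheimer--Holmes cycle \cite{GH88}.

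\begin{proof}[Proof of (a) and (b)]
Number the vertices $1,\ldots,n$ and put $\xi_v=(v,0)\in\R\times\R^m$, with $m=4$ in case (a). Let $N=\bigcup_v\Gamma\xi_v$. We choose a two-element set $S_v=S_{\xi_v}$ for each vertex, and a target $\eta_e\in\Gamma\xi_w$ for each edge $e=[v\to w]$:
\begin{itemize}
\item in case (a), $S_v=\{1,2\}$ for all $v$, and $\eta_e=\tau\xi_w$;
\item in case (b), $(S_v)$ is a 2-fold colouring, and $\eta_e=\xi_w$.
\end{itemize}
The sets $S_\xi$ for the other points of $N$ are defined by symmetry, so that $S_{\tau\xi_w}=\{3,4\}$ in case (a). In both cases
\begin{equation}\label{eq:disjoint}
S_{\eta_e}\cap S_v=\emptyset\qquad\text{for each edge }e=[v\to w].
\end{equation}
Choose pairwise disjoint closed intervals $J_e\subset(0,\pi/2)$ of positive length, one for each edge of $G$, and let $\theta_e$ be the midpoint of $J_e$.

\paragraph{Step 1 -- the vector field near a vertex:}
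Fix $v$, and use polar coordinates $(r,\theta)$ in the plane of the two variables $y_k$, $k\in S_v$. Let $e_1,\ldots,e_q$ be the edges leaving $v$. Choose the numbering, and angles $\psi_i$ outside the intervals $J_e$, so that
$$
0=\psi_0<\theta_{e_1}<\psi_1<\cdots<\theta_{e_q}<\psi_q=\pi/2 .
$$
Put
$$
a_v(\theta)=c_v\sin2\theta\prod_{i=1}^q(\cos2\theta-\cos2\theta_{e_i})\prod_{i=1}^{q-1}(\cos2\theta-\cos2\psi_i),
$$
with $c_v>0$ so small that $|a_v'|\leq1$. This function is odd and $\pi$-periodic. Its zeros in $[0,\pi/2]$ are simple, with $a_v'(\psi_i)>0$ and $a_v'(\theta_{e_i})<0$. We also choose non-negative smooth functions as follows:
\begin{itemize}
\item $b_v(\theta)\leq1$ is even and $\pi$-periodic; on $[0,\pi/2]$ it vanishes near each $\theta_{e_i}$ and equals $1$ outside $J_{e_1}\cup\cdots\cup J_{e_q}$;
\item $\kappa(r)$ is supported in $[\frac12,\frac32]$, with $\kappa(r)<1$ for $r<1$, $\kappa(1)=1$ and $\kappa'(1)>0$;
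\item $\lambda(r)$ is supported in $[\frac14,2]$ and equals $1$ on $[\frac12,\frac32]$.
\end{itemize}
Define the vector field $f_v$ by
\begin{equation}\label{eq:hub}
\begin{aligned}
\dot x&=-3(x-v),&\qquad \dot y_k&=-3y_k\quad(k\notin S_v),\\
\dot r&=r\,[1-\kappa(r)b_v(\theta)],&\dot\theta&=\lambda(r)a_v(\theta).
\end{aligned}
\end{equation}
It is affine for $r\leq\frac14$ and for $r\geq2$. It is smooth and commutes with all sign changes of the $y_k$.

The point $\xi_v$ is a hyperbolic equilibrium. Its unstable manifold lies in the plane $\Pi_v=\{x=v\}\cap P_{\xi_v}$ and contains the disc $r<1$. The points $\zeta_{v,i}\in\Pi_v$ with $r=1$ and $\theta=\psi_i$, $0\leq i\leq q$, are hyperbolic equilibria. Their eigenvalues are $a_v'(\psi_i)>0$, $-\kappa'(1)$, and $-3$ in all other directions. The local unstable manifold of $\zeta_{v,i}$ is an arc of the circle $r=1$ in $\Pi_v$. Within $P_{\xi_v}$, its local stable manifold lies in the half-plane $\theta=\psi_i$. The segment $0<r<1$, $\theta=\psi_i$ of $\Pi_v$ is therefore a connection from $\xi_v$ to $\zeta_{v,i}$ that is transverse in $P_{\xi_v}$. Let $N'$ be the union of the group orbits of all $\zeta_{v,i}$.

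\paragraph{Step 2 -- all other trajectories leave through the intervals $J_e$:}
We claim that a trajectory in $\Pi_v$ starting with $0<r\leq1$ and $\psi_{i-1}<\theta<\psi_i$ reaches $r=2$ with $\theta\in J_{e_i}$.

The angle moves monotonically towards $\theta_{e_i}$, so once it is in $J_{e_i}$ it stays there. Until then $b_v(\theta)=1$, which keeps $r\leq1$. Outside $\frac12<r<\frac32$ we have $\dot r=r$. So if the trajectory never reached $r=2$, it would eventually stay in $\frac12\leq r\leq\frac32$. There $\dot\theta=a_v(\theta)$, so $\theta\to\theta_{e_i}$. But then $b_v(\theta)=0$ and $\dot r=r$ for all large times, a contradiction. This proves the claim.

\paragraph{Step 3 -- leading the trajectories to their targets:}
For an edge $e=[v\to w]$ let $x_e=\pm w$ be the first coordinate of $\eta_e$. Choose a smooth embedded arc $\ell_e$ in the half-plane $\{(x,r):r>0\}$ from $(v,2)$ to $(x_e,2)$, whose part in $r\leq4$ consists of two vertical segments. In case (b) take it in $x>0$. Using the polar coordinates of $v$, define the ribbon
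$$
R_e=\{z\in P_{\xi_v}:(x,r)\in\ell_e,\ \theta\in J_e\}.
$$
On $R_e$ the two coordinates $y_k$, $k\in S_v$, are positive and the other $y_k$ vanish. As the $J_e$ are disjoint, the ribbons and their images under $\Gamma$ form a finite family of pairwise disjoint compact surfaces with corners. A group element that maps a ribbon to itself fixes it pointwise. By extending and averaging, we obtain a smooth equivariant field $f^{\rm out}$ that on each $R_e$ is the forward unit tangent vector of the curves $\ell_e\times\{\theta\}$.

Let $f^{\rm in}$ be a smooth equivariant field that equals $f_v$ on the slab $|x-v|\leq\frac14$, for every $v$. It exists because these slabs and their distinct images are disjoint. Take a smooth function $\sigma$ with values in $[0,1]$ that equals $1$ on $[0,3]$ and $0$ on $[4,\infty)$. Define
$$
f=\sigma(|y|)\,f^{\rm in}+\bigl(1-\sigma(|y|)\bigr)f^{\rm out}.
$$

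Above the first vertical segment of $\ell_e$, the field $f^{\rm in}$ is given on $R_e$ by $\dot x=0$, $\dot y=y$. By (\ref{eq:disjoint}), its restriction to $P_{\xi_v}$ in the slab about $\eta_e$ is
\begin{equation}\label{eq:sink}
\dot x=-3(x-x_e),\qquad\dot y=-3y .
\end{equation}
So $f$ is a positive multiple of $f^{\rm out}$ on all of $R_e$. A trajectory that enters $R_e$ follows it to its end, and then converges to $\eta_e$ by (\ref{eq:sink}).

We now know all the unstable manifolds. Apart from its single connection to each $\zeta_{v,i}$ and to each of their images under sign changes of the $y_k$, the manifold $W^u(\xi_v)$ consists of $\xi_v$ and connections to the targets $\eta_{e_1},\ldots,\eta_{e_q}$, each of which is reached. Both branches of $W^u(\zeta_{v,i})$ lie in $P_{\xi_v}$ and converge to such targets. By (\ref{eq:sink}), the targets are sinks in $P_{\xi_v}$.

\paragraph{Step 4 -- the conditions of Proposition~\ref{prop:criterion}:}
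We have just verified (H2), (H3) and the first part of (H1). Every connection that ends in $N$ passes through the image of a ribbon, where exactly the two coordinates $y_k$ from some $S_{\xi'}$ are non-zero. If this connection lies in $P_\xi$, then $S_{\xi'}=S_\xi$, so its end point is a sink in $P_\xi$. Thus a chain in $P_\xi$ stops as soon as it arrives in $N$, and it has one of the forms
$$
\xi'\to\zeta,\qquad\zeta\to\eta,\qquad\xi'\to\eta,\qquad\xi'\to\zeta\to\eta,
$$
with $\zeta\in N'$ and $\xi',\eta\in N$. In the last two cases $\xi'$ and $\eta$ belong to the two ends of an edge. Since $G$ has no 1-cycles, (H1) follows.

At $\xi_v$ and at $\zeta_{v,i}$ we have $F_k=-3$ for $k\notin S_v$. For $k\in S_v$ the value of $F_k$ is $1$, $0$ or $a_v'(\psi_i)\leq1$. A set $T$ as in (H5) contains an index outside $S_v$, so the sum in (H5) is at most $-1$.

For (H4) we work in $P_{\xi_v}$. Let $C$ be a small circle about $\xi_v$ in $\Pi_v$. For $g$ close to $f$, the unstable manifold of $(\xi_v)_g$ contains a $C^1$-close circle $C_g$ that meets all its non-constant trajectories. Finitely many points of $C$ converge to separating points. Each of them lies in an open arc $I\subset C$ that is carried, in some time $t$, into the neighbourhood $U_\zeta$ of Lemma~\ref{lem:acyclic}(ii), where it crosses the local stable manifold of $\zeta$ once and transversely. The image under $\varphi^g_t$ of the corresponding arc of $C_g$ also lies in $U_\zeta$, and meets the local stable manifold of $\zeta_g$ just once. By the lemma, all its other points converge to sinks in $N_g$. The complement of the arcs $I$ in $C$ is a compact subset of the basins of these sinks, and this persists for $C_g$. So only finitely many trajectories lead from $(\xi_v)_g$ to $N'_g$, which proves (H4).

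Proposition~\ref{prop:criterion} now gives (a) and (b).
\end{proof}

For (c) we modify the simplex method of \cite{AP13,ACL}. We add terms that vanish on the unstable manifolds and make the separating nodes transversely stable.

\begin{proof}[Proof of (c)]
Here $d=m=n$ and $z=y$. Let $O_j$ be the set of out-neighbours of $j$, and put $S_j=\{j\}\cup O_j$ and $P_j=P_{S_j}$. Since there are no 2-cycles or $\Delta$-cliques, every edge between two elements of $S_j$ starts at $j$. With $s_k=y_k^2$, define
$$
H_k=\sum_{i:\,k\in O_i}s_i\Bigl(\frac1n-4\sum_{l\notin S_i}s_l\Bigr)-\sum_{i:\,k\notin S_i}s_i,\qquad\bar H=\sum_ks_kH_k,
$$
and consider the polynomial system
\begin{equation}\label{eq:simplex}
\dot y_k=y_k\bigl[\Lambda(1-|y|^2)+H_k-\bar H\bigr].
\end{equation}

\paragraph{Step 1 -- an attracting invariant sphere:}
We have
$$
\frac{\dd}{\dd t}|y|^2=2(1-|y|^2)(\Lambda|y|^2+\bar H).
$$
So the unit sphere $\Sph$ is invariant, the flow on it does not depend on $\Lambda$, and the normal rate of contraction is $2(\Lambda+\bar H)$. Fix $\Lambda$ so large that $\Sph$ is normally hyperbolic and attracting. Then the same holds for $\Sph\cap P_j$ within $P_j$. On $\Sph$ we have $F_k=H_k-\bar H$.

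\paragraph{Step 2 -- the equilibria:}
Let $\xi_j$ be the $j$-th unit vector, $N=\{\pm\xi_j\}$ and $S_{\pm\xi_j}=S_j$. Then
\begin{equation}\label{eq:eig}
F_j(\xi_j)=0,\qquad F_k(\xi_j)=\tfrac1n\ \ (k\in O_j),\qquad F_k(\xi_j)=-1\ \ (k\notin S_j).
\end{equation}
So $\xi_j$ is hyperbolic, and $W^u(\xi_j)$ is an open subset of $\Sph\cap P_j$. On $\Sph\cap P_j$ we find $H_j=s_j-1$, and $H_k=s_j/n+s_j+s_k-1$ for $k\in O_j$. Hence, for $k,l\in O_j$ and non-zero coordinates,
\begin{equation}\label{eq:ratios}
\frac{\dd}{\dd t}\log\frac{s_k}{s_j}=2\Bigl(\frac{s_j}{n}+s_k\Bigr),\qquad
\frac{\dd}{\dd t}\log\frac{s_k}{s_l}=2(s_k-s_l).
\end{equation}

For a non-empty set $M$ contained in some $O_j$, let $Z_M$ be the group orbit of equilibria with $s_k=1/|M|$ for $k\in M$ and $s_k=0$ otherwise. Let $N'$ be the union of the $Z_M$ with $|M|\geq2$. Take such an $M$ and $\zeta\in Z_M$. There are no edges inside $M$, so $\bar H(\zeta)=-1+1/|M|$. For $i\in M$ we have $\sum_{l\notin S_i}s_l=1-1/|M|\geq\frac12$ at $\zeta$. So each $i\in M$ contributes at most $-s_i$ to $H_k$ when $k\notin M$. Therefore
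\begin{equation}\label{eq:eigsep}
F_k(\zeta)=0\ \ (k\in M),\qquad F_k(\zeta)\leq-1/|M|\ \ (k\notin M).
\end{equation}
By (\ref{eq:ratios}), the eigenvalues tangent to $\Sph\cap P_M$ all equal $2/|M|$. So $\zeta$ is hyperbolic, and $W^u(\zeta)$ is an open subset of $\Sph\cap P_M$.

\paragraph{Step 3 -- the flow on $\Sph\cap P_j$:}
Take a point of $\Sph\cap P_j$ other than $\pm\xi_j$, and let $M$ be the set of $k\in O_j$ for which $s_k$ is largest. By (\ref{eq:ratios}), $M$ is constant along the trajectory. For $k\in M$ we have $s_k\geq(1-s_j)/n$, so $s_j/n+s_k\geq1/n$ and $s_j/s_k\to0$. Then $s_k$ is bounded away from zero, and the second equation in (\ref{eq:ratios}) gives $s_l/s_k\to0$ for $l\in O_j\setminus M$. So the trajectory converges to a point of $Z_M$.

If $s_j>0$, all ratios $s_k/s_j$ decrease in backward time. So $s_j$ stays bounded away from zero, and the ratios tend to zero. Thus $W^u(\xi_j)$ is the hemisphere $y_j>0$ of $\Sph\cap P_j$.

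\paragraph{Step 4 -- the conditions of Proposition~\ref{prop:criterion}:}
By Step 3, each connection in $P_j$ between points of $Z$ leads from $\pm\xi_j$ to some $Z_M$ with $M\subset O_j$, or from $Z_M$ to $Z_{M'}$ with $M'\subsetneq M$. This gives (H1). Lemma~\ref{lem:acyclic} shows that $A\cap P_j$ is compact, so it equals $\Sph\cap P_j$. The points $\pm\xi_k$ with $k\in O_j$ are sinks in $P_j$ by (\ref{eq:eig}), and (H2) follows.

Let $\zeta\in Z_M\subset N'$ with $M\subset O_j$. By Step 3 there are connections from $\xi_j$ to $\zeta$ and from $\zeta$ to $N$. Within $P_j$, the stable manifold of $\zeta$ is transverse to the sphere near $\zeta$, and $W^u(\xi_j)$ is open in the sphere. This gives (H3).

For (H4) we use that a compact, normally hyperbolic, attracting invariant manifold persists under $C^1$-small perturbations as a $C^1$ invariant manifold, which contains every invariant set lying in a fixed neighbourhood \cite{Fen71,HPS}. So $g$ has an invariant sphere $\Sph_g\subset P_j$. By Lemma~\ref{lem:acyclic}(iii) it contains the unstable manifolds of $(\xi_j)_g$ and of each $\zeta_g\in N'_g\cap P_j$. The former has the same dimension as $\Sph_g$, so it is open in $\Sph_g$. Within $P_j$, the stable manifold of $\zeta_g$ has positive codimension and is transverse to $\Sph_g$ near $\zeta_g$. Hence it meets $\Sph_g$ in a set of measure zero.

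Finally, let $T$ be contained in no $S_j$. By (\ref{eq:eig}), the sum in (H5) at $\xi_j$ is at most $(n-1)/n-1<0$. At a point of $Z_M\subset N'$ it is negative by (\ref{eq:eigsep}), since $T\not\subset M$. Proposition~\ref{prop:criterion} now gives (c).
\end{proof}

Steps 1--3 of Proposition~\ref{prop:criterion} need no change of the vector field. So for the explicit system (\ref{eq:simplex}) itself, the union of spheres $\bigcup_j(\Sph\cap P_j)$ is a clean, asymptotically stable network. The change is needed only to attract almost every point.

\section{Lower bounds for the dimension}\label{sec:lower}

In this section $\Gamma\subset O(d)$ is any compact group, and we assume nothing about stability or about the closure of the network. All the bounds come from one fact: if an open set of connections is robust, then the unstable directions at its two ends are orthogonal. The proof is a genericity argument in the spirit of Field's equivariant Kupka--Smale theorem \cite{Fie80}.

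\begin{lemma}\label{lem:orth}
Let $\xi$ be a hyperbolic equilibrium, and let $Q$ be a finite set of hyperbolic equilibria with $\xi\notin Q$. Suppose that $W^u_g(\xi_g)\cap W^s_g(Q_g)$ has non-empty interior in $W^u_g(\xi_g)$ for every $g$ close to $f$. Then there are $\eta\in Q$ and a sum $L$ of fixed-point subspaces such that
$$
E^u(\xi)+\Fix(\Gamma_\xi)+\Fix(\Gamma_\eta)\subset L,\qquad E^u(\eta)\perp L .
$$
\end{lemma}

\begin{proof}
Consider the smooth equivariant fields $g$ for which all derivatives of $g-f$ are bounded, with the topology of uniform convergence of each derivative. A small open neighbourhood $\mathcal U$ of $f$ is a Baire space. Take disjoint closed balls of one small radius about the points of $\Gamma\xi\cup\Gamma Q$. The local invariant manifolds in these balls depend continuously on $g\in\mathcal U$, and only on the values of $g$ in the balls.

The local unstable manifold of $\xi_g$ is a graph over a small ball $D\subset E^u(\xi)$. Let $u_g(a)$ be its point above $a\in D$. The map $u_g$ is $\Gamma_\xi$-equivariant, so the isotropy group of $u_g(a)$ is
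$$
H_a=\{\gamma\in\Gamma_\xi:\gamma a=a\}.
$$
For $\eta\in Q$, let $M_g(\eta)$ be a compact local stable manifold of $\eta_g$. It is a graph over a closed ball in $E^s(\eta)$, so no non-zero vector of $E^u(\eta)$ is tangent to it.

Call a pair $(a,\eta)$ \emph{exceptional} if $E^u(\eta)\cap\Fix(H_a)$ contains a vector $b'\neq0$. For such a pair and an integer $\ell\geq1$, let $\mathcal B(a,\eta,\ell)$ be the set of $g\in\mathcal U$ for which the trajectory of $u_g(a)$ stays in $\{|z|\leq\ell\}$ up to time $\ell$ and then lies in $M_g(\eta)$. This set is closed in $\mathcal U$. We claim that it has empty interior.

Let $g\in\mathcal B(a,\eta,\ell)$ and $z(t)=\varphi^g_t(u_g(a))$. Choose $t_0\in(0,\ell)$ such that $z_0=z(t_0)$ lies outside all the balls. The isotropy group of $z_0$ is $H_a$. The trajectory meets $\Gamma z_0$ only at time $t_0$: otherwise, by equivariance, it would return to $\Gamma z_0$ at arbitrarily large times and could not converge to $\eta_g$. Since $\Fix(H_a)$ is flow-invariant, there is $b\in\Fix(H_a)$ with $D\varphi^g_{\ell-t_0}(z_0)b=b'$. For a bump function $\phi\geq0$ with $\phi(z_0)>0$ and small support, the field
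$$
Y(z)=\int_\Gamma\phi(\gamma^{-1}z)\,\gamma b\,\dd\gamma
$$
is smooth and equivariant, and vanishes on the balls. So the perturbation $g+\mu Y$ changes neither $u_g(a)$ nor $M_g(\eta)$. By the variational equation, the derivative of the end point $z(\ell)$ with respect to $\mu$ at $\mu=0$ is
$$
\int_0^\ell\!\!\int_\Gamma\phi(\gamma^{-1}z(t))\,D\varphi^g_{\ell-t}(z(t))\,\gamma b\,\dd\gamma\,\dd t .
$$
As the support of $\phi$ shrinks, the weight $\phi(\gamma^{-1}z(t))$ concentrates on $\{t_0\}\times H_a$. The integral, divided by the total weight, therefore tends to $b'$. So for a suitable $\phi$ the derivative is not tangent to $M_g(\eta)$, and $g+\mu Y\notin\mathcal B(a,\eta,\ell)$ for small $\mu\neq0$. This proves the claim.

Fix a countable dense set $D_0\subset D$. By Baire's theorem, some $g\in\mathcal U$ lies in none of the sets $\mathcal B(a,\eta,\ell)$ with $a\in D_0$ and $(a,\eta)$ exceptional. By hypothesis, $u_g(a)\in W^s_g(Q_g)$ for all $a$ in some non-empty open subset of $D$. Since $Q$ is finite, there is $\eta\in Q$ for which
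$$
D_1=\{a\in D_0:u_g(a)\in W^s_g(\eta_g)\}
$$
is dense in some non-empty open set. In particular $D_1$ spans $E^u(\xi)$.

Let $a\in D_1$. The limit $\eta_g$ lies in $\Fix(H_a)$, so $H_a\subset\Gamma_\eta$. Hence $Df(\eta)$ commutes with the average over $H_a$, which is the orthogonal projection onto $\Fix(H_a)$. This projection therefore maps $E^u(\eta)$ into $E^u(\eta)\cap\Fix(H_a)$. The intersection is zero, because $(a,\eta)$ is not exceptional by the choice of $g$. Thus $E^u(\eta)\perp\Fix(H_a)$. As $\Fix(H_a)$ contains $a$, $\Fix(\Gamma_\xi)$ and $\Fix(\Gamma_\eta)$, we can take $L=\sum_{a\in D_1}\Fix(H_a)$.
\end{proof}

Let $\delta_v=1$ if the vertex $v$ has out-degree one, and $\delta_v=2$ otherwise. The \emph{complete digraph} has both edges between every pair of distinct vertices.

\begin{theorem}\label{thm:lower}
Suppose that $G$ has a robust ACE realization in $\R^d$ with compact symmetry group $\Gamma$.
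\begin{itemize}
\item[(a)] If all out-degrees are at least two, then $d\geq5$.
\item[(b)] Suppose that $\Gamma$ is abelian, or that every node is a single equilibrium. If any two vertices are joined by an edge, then $d\geq\sum_v\delta_v$. For the complete digraph $d\geq1+\sum_v\delta_v$, which equals $2n+1$ if $n\geq3$.
\item[(c)] If $\Gamma=\Z_2^d$ and all out-degrees are at least two, then $d\geq\chi_2(G)$. If in addition every edge lies on a 2-cycle, then $d\geq\chi_2(G)+1$.
\item[(d)] If $\Gamma=\Z_2^d$ and the nodes are non-zero and lie on different coordinate axes, then $G$ has no 2-cycles or $\Delta$-cliques.
\item[(e)] No node with out-degree at least two is complete.
\end{itemize}
\end{theorem}

\begin{proof}
Write $E_v=E^u(\xi_v)$. For each edge $[v\to w]$ the set of connections is robustly non-empty and open, so Lemma~\ref{lem:orth} applies with $\xi=\xi_v$ and $Q=\Gamma\xi_w$. Every vertex has an incoming edge. Therefore
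\begin{equation}\label{eq:perp}
E_v\perp\Fix(\Gamma_{\xi_v}),\quad\text{and in particular}\quad E_v\perp\xi_v .
\end{equation}
If $\dim E_v=1$, then by (\ref{eq:perp}) some element of $\Gamma_{\xi_v}$ reverses $E_v$. It exchanges the two branches of $W^u(\xi_v)$, so they lead to the same node. Hence
\begin{equation}\label{eq:dim}
\dim E_v\geq\delta_v .
\end{equation}

(a) Choose $v$ with $\xi_v\neq0$, and an edge $[v\to w]$. The subspace $L$ of the lemma contains $E_v\oplus\R\xi_v$, so $\dim L\geq3$. It is orthogonal to a subspace of dimension $\dim E_w\geq2$.

(b) If $\Gamma$ is abelian, every fixed-point subspace is $\Gamma$-invariant, and hence so is $L$. Under either assumption we may therefore take $\eta=\xi_w$ in the lemma. This gives
\begin{equation}\label{eq:edge}
E_w\perp E_v+\Fix(\Gamma_{\xi_v})\qquad\text{for each edge }[v\to w].
\end{equation}
If any two vertices are joined by an edge, the spaces $E_v$ are pairwise orthogonal, and (\ref{eq:dim}) gives the first bound. For the complete digraph, (\ref{eq:perp}) and (\ref{eq:edge}) show that they are also orthogonal to every $\xi_v$. At least one $\xi_v$ is non-zero.

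(c) Let $T_v$ be the set of indices of the non-zero coordinates of $\xi_v$. Then $\Fix(\Gamma_{\xi_v})$ is the coordinate subspace $P_{T_v}$, and $Df(\xi_v)$ is diagonal on its orthogonal complement. By (\ref{eq:perp}), $E_v=P_{S_v}$ for some set $S_v$ disjoint from $T_v$. So $W^u(\xi_v)$ and its closure lie in the invariant subspace $P_{S_v\cup T_v}$. Together with (\ref{eq:edge}), this shows that each edge $[v\to w]$ satisfies
\begin{equation}\label{eq:sets}
S_w\cap(S_v\cup T_v)=\emptyset,\qquad T_w\subset S_v\cup T_v .
\end{equation}
Since $|S_v|\geq2$, two-element subsets of the $S_v$ form a 2-fold colouring with $d$ colours. If $[w\to v]$ is an edge as well, then $S_v\cap T_w=\emptyset$. So $T_w\subset T_v$, and by symmetry $T_w=T_v$. If this holds for all edges, then all $T_v$ are equal. The common set is non-empty, and its elements are not used as colours.

(d) We may assume that $T_v=\{v\}$. The derivation of (\ref{eq:sets}) did not use the out-degrees, and it shows that each edge $[v\to w]$ has $w\in S_v$. If $[w\to u]$ is a further edge, then $u\in S_w$. By (\ref{eq:sets}), $u\neq v$ and $u\notin S_v$, so $[v\to u]$ is not an edge.

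(e) By (\ref{eq:dim}), $W^u(\xi_v)\setminus\{\xi_v\}$ is connected. So it is not the union of two or more disjoint non-empty open sets of connections.
\end{proof}

The identification of symmetric copies is not the cause of the bound in (b). If vertices are matched with individual equilibria, whatever their group orbits, we can apply Lemma~\ref{lem:orth} with $Q=\{\xi_w\}$. Then (\ref{eq:perp}) and (\ref{eq:edge}) hold for every $\Gamma$, and out-degree at least three forces $\dim E_v\geq2$. So the complete digraph still needs $d\geq n+1$, and $d\geq2n+1$ if $n\geq4$.

\begin{corollary}\label{cor:conjecture}
For every $n\geq2$ there is a transitive digraph on $n$ vertices, without 1-cycles, that has no robust ACE realization in $\R^n$ for any linear action of $\Z_2^n$. For $n\geq4$ it can be chosen without 2-cycles.

For the action by sign changes and a graph $G$ with all out-degrees at least two, such a realization exists if $\chi_2(G)<n$ and does not exist if $\chi_2(G)>n$.
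\end{corollary}

\begin{proof}
Any linear action of a finite group is orthogonal for some inner product. Apply Theorem~\ref{thm:lower}(b) to the complete digraph. For $n\geq4$, apply it to a strongly connected tournament, which has a vertex of out-degree at least two. The last statement follows from Theorems~\ref{thm:main}(b) and \ref{thm:lower}(c).
\end{proof}

This disproves \cite[Conjecture 6.1]{ACL}, with robustness understood to include almost completeness and equability, as at the start of \cite[Section 3]{ACL}. The conjecture also fails if one only asks that the connections persist. Indeed, the nodes of a 2-cycle in $\R^2$ are saddles, so each connection is open in its unstable manifold, and the proof above applies with $n=2$.

\section{Examples}\label{sec:examples}

\subsection{The Kirk--Silber graph}

The graph of the network in \cite{KS94} has edges $[1\to2]$, $[2\to3]$, $[2\to4]$, $[3\to1]$ and $[4\to1]$. There is one separating node $\zeta$, with $y_3^2=y_4^2$ and $y_1=y_2=0$. In the realization of \cite[Section 4.1]{ACL} it is unstable in the direction of $y_1$, so the closure of the network is not clean. In (\ref{eq:simplex}) we have
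$$
H_1=s_3\bigl(\tfrac14-4s_2-4s_4\bigr)+s_4\bigl(\tfrac14-4s_2-4s_3\bigr)-s_2,
$$
which gives $F_1(\zeta)=-\frac74+\frac12=-\frac54$. The closure consists of a 2-sphere and three circles in $\R^4$, and is clean and asymptotically stable.

\subsection{The $(B_3^-,B_3^-,C_4^-)$ graph}

Adding the edge $[3\to4]$ gives a tournament with out-degrees $1,2,2,1$. Its simplex realization in $\R^4$ is clean but not equable \cite[Section 4.2]{ACL}. Theorem~\ref{thm:lower}(b) shows that no other choice of vector field helps: with abelian symmetry, a robust ACE realization needs $d\geq6$. With the symmetry $\Gamma_5$ there is an attracting one in $\R^5$.

\subsection{Double-next-neighbour graphs}

These graphs have edges $[v\to v+1]$ and $[v\to v+2]$ modulo $n\geq3$, and are realized robustly in $\R^6$ in \cite{CL23}. All out-degrees equal two, so the least dimension of a robust ACE realization is exactly five. If $3$ divides $n$, then $\chi_2(G)=6$, and with sign changes alone the least dimension is $6$ or $7$. For $n=5$ we get the Rock--Paper--Scissors--Lizard--Spock tournament. Here $\chi_2(G)=10$, and with abelian symmetry the least dimension is $10$ or $11$.

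\section{Discussion}\label{sec:discussion}

Every transitive digraph without 1-cycles describes, up to a set of measure zero in each unstable manifold, the transitions on a robust heteroclinic attractor. By Theorem~\ref{thm:lower}(e), the exceptional set cannot be avoided unless the graph is a cycle. The least dimension that serves all graphs is five. It is reached by representing each vertex by a symmetric pair of equilibria and using a non-abelian group. If either of these is given up, the least dimension that serves all graphs on $n\geq3$ vertices becomes $2n+1$.

The vector fields in Theorem~\ref{thm:main} can be taken to be polynomial. Let $R$ be as in the proof of Lemma~\ref{lem:global}. Approximate $f$ in the $C^1$ norm on $\{|z|\leq3R\}$ by an equivariant polynomial, and subtract $(|z|/2R)^{2k}z$ with $k$ large. The result is close to $f$ on $\{|z|\leq R\}$ and strictly decreases $|z|$ outside this ball, which is all that the proofs use. This gives no bound on the degree.

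Some questions about individual graphs remain open. For sign changes and out-degrees at least two, we have shown that the least dimension is $\chi_2(G)$ or $\chi_2(G)+1$, but we have decided between the two only when every edge lies on a 2-cycle. Vertices of out-degree one can lower the dimension, as the Kirk--Silber graph shows, and we do not determine the minimum for every graph with such vertices. Finally, our lower bounds concern symmetric systems. It would be interesting to know whether the $2n+1$ cells used in \cite{GS} are also necessary for some graphs in the setting of coupled cell systems.

\begin{thebibliography}{99}

\bibitem{ACL} P.~Ashwin, S.B.S.D.~Castro and A.~Lohse. Almost complete and equable heteroclinic networks. \emph{J. Nonlinear Sci.} 30 (2020), 1--22. Numbering refers to arXiv:1811.03350.

\bibitem{AP13} P.~Ashwin and C.~Postlethwaite. On designing heteroclinic networks from graphs. \emph{Physica D} 265 (2013), 26--39.

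\bibitem{AP16} P.~Ashwin and C.~Postlethwaite. Designing heteroclinic and excitable networks in phase space using two populations of coupled cells. \emph{J. Nonlinear Sci.} 26 (2016), 345--364.

\bibitem{BH} M.-M.~Beldiman and A.-D.~Halanay. A five-species counterexample to the Hofbauer--Kon--Saito conjecture on qualitative permanence. arXiv:2610.38374 (2026).

\bibitem{CL23} S.B.S.D.~Castro and A.~Lohse. Arbitrarily large heteroclinic networks in fixed low-dimensional state space. arXiv:2303.17922 (2023).

\bibitem{CL25} S.B.S.D.~Castro and A.~Lohse. Complete heteroclinic networks derived from graphs consisting of two cycles. arXiv:2501.05973 (2025).

\bibitem{Fen71} N.~Fenichel. Persistence and smoothness of invariant manifolds for flows. \emph{Indiana Univ. Math. J.} 21 (1971), 193--226.

\bibitem{Fie80} M.J.~Field. Equivariant dynamical systems. \emph{Trans. Amer. Math. Soc.} 259 (1980), 185--205.

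\bibitem{Fie15} M.J.~Field. Heteroclinic networks in homogeneous and heterogeneous identical cell systems. \emph{J. Nonlinear Sci.} 25 (2015), 779--813.

\bibitem{Fie17} M.J.~Field. Patterns of desynchronization and resynchronization in heteroclinic networks. \emph{Nonlinearity} 30 (2017), 516--557.

\bibitem{GS} L.~Garrido-da-Silva and P.~Soares. Heteroclinic networks in coupled cell systems. arXiv:2601.03370 (2026).

\bibitem{GT} D.~Gilbarg and N.S.~Trudinger. \emph{Elliptic Partial Differential Equations of Second Order}. 2nd edition, Springer, 1983.

\bibitem{GH88} J.~Guckenheimer and P.~Holmes. Structurally stable heteroclinic cycles. \emph{Math. Proc. Camb. Phil. Soc.} 103 (1988), 189--192.

\bibitem{HPS} M.W.~Hirsch, C.C.~Pugh and M.~Shub. \emph{Invariant Manifolds}. Lecture Notes in Mathematics 583, Springer, 1977.

\bibitem{Hof94} J.~Hofbauer. Heteroclinic cycles in ecological differential equations. \emph{Tatra Mt. Math. Publ.} 4 (1994), 105--116.

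\bibitem{KS94} V.~Kirk and M.~Silber. A competition between heteroclinic cycles. \emph{Nonlinearity} 7 (1994), 1605--1621.

\bibitem{Kru97} M.~Krupa. Robust heteroclinic cycles. \emph{J. Nonlinear Sci.} 7 (1997), 129--176.

\bibitem{PdM} J.~Palis and W.~de Melo. \emph{Geometric Theory of Dynamical Systems}. Springer, 1982.

\bibitem{PCL} O.~Podvigina, S.B.S.D.~Castro and I.S.~Labouriau. Asymptotic stability of robust heteroclinic networks. \emph{Nonlinearity} 33 (2020), 1757--1788.

\bibitem{Sta76} S.~Stahl. $n$-tuple colorings and associated graphs. \emph{J. Combin. Theory Ser. B} 20 (1976), 185--203.

\bibitem{Wil69} F.W.~Wilson. Smoothing derivatives of functions and applications. \emph{Trans. Amer. Math. Soc.} 139 (1969), 413--428.

\end{thebibliography}

\end{document}
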